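\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\bv}[1]{\boldsymbol{#1}}
\newcommand{\bu}{\bv{u}}
\newcommand{\bw}{\bv{w}}
\newcommand{\ba}{\bv{a}}
\newcommand{\bb}{\bv{b}}
\newcommand{\be}{\bv{e}}
\newcommand{\bom}{\bv{\omega}}
\newcommand{\bchi}{\bv{\chi}}
\newcommand{\bD}{\bv{\mathcal D}}
\newcommand{\hw}{\hat{\bv{w}}}
\newcommand{\hom}{\hat{\bv{\omega}}}
\newcommand{\hchi}{\hat{\bv{\chi}}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\pf}{\par\smallskip\noindent\textbf{Proof\,:} }
\newcommand{\rmk}{\par\smallskip\noindent\textbf{Remark\,:} }
\newcommand{\done}{\hfill$\blacksquare$\par\smallskip}

\begin{document}

\begin{center}
\textbf{\Large Sharp bounds on the rotation of quaternion frames\\[1mm] along Lagrangian particle paths}
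\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The quaternion frame of Gibbon and Holm records the orientation of a fluid particle. Its angular velocity has a pole wherever the swing rate $\chi_a$ of the vorticity vanishes, which in an ideal fluid means alignment with an eigenvector of the strain. This paper shows that the pole is removable on every particle path of a periodic $C^{1,\gamma}$ Euler flow. The total rotation of the frame is controlled by $\log(1/\chi_a)$ rather than $1/\chi_a$, and the logarithm is optimal. In a smooth Navier--Stokes flow the frame also passes through vorticity nulls, and its total rotation is bounded uniformly over the particles. In ideal MHD, by contrast, a smooth flow can turn the frame infinitely often in finite time. For the whole class of Lagrangian flows the total swing is shown to obey an inequality with best constants that involves neither the strain nor the initial data. Finally, the type~I regularity threshold of Chae and Constantin for the pressure Hessian is raised from $1$ to $2$.
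\end{abstract}

\tableofcontents

\section{\large Introduction}

\subsection{General background}

A body in flight has an attitude as well as a position, and a description of that attitude is useful only as long as it stays non-singular. Gibbon, Holm, Kerr and Roulstone \cite{GHKR} gave each particle of an Euler fluid an attitude, in the form of an ortho-normal frame built from the vorticity and its rate of turning. Gibbon and Holm \cite{GH07} computed the angular velocity of this \emph{quaternion frame} for a wide class of Lagrangian flows. The construction was reviewed in \cite{G07}, and has been carried over to compressible MHD and to the gradient of potential vorticity \cite{GH06,GH10}.

In these works the angular velocity is given by an identity that has the swing rate in a denominator. The identity fails when the vorticity is an eigenvector of the strain matrix, and this is the configuration found in straight vortex tubes and flat sheets \cite{GHKR}. It does not say whether the frame survives such an alignment, or whether the frame makes only finitely many turns in a finite time. These are the questions answered here.

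\subsection{The class of Lagrangian flows and the main results}

A dot denotes the material derivative $D/Dt=\partial_t+\bu\cdot\nabla$. Following \cite{GH07}, let a particle carry a vector $\bw$, with $w=|\bw|$ and $\hw=\bw/w$, and write
\begin{equation}
\dot{\bw}=\ba,\qquad \dot{\ba}=\bb .
\end{equation}
The vector is \emph{frozen in} if $\ba=\bw\cdot\nabla\bu$. In an Euler flow this is so for the vorticity $\bom$ and for material line elements, and then $\bb=-{\sf P}\bw$, where ${\sf P}$ is the Hessian of the pressure \cite{Ohk93}. Define the quaternions $\fq_a=[\alpha_a,\bchi_a]$ and $\fq_b=[\alpha_b,\bchi_b]$ by
\begin{equation}
\alpha_a=\frac{\bw\cdot\ba}{w^2},\quad \bchi_a=\frac{\bw\times\ba}{w^2},\qquad
\alpha_b=\frac{\bw\cdot\bb}{w^2},\quad \bchi_b=\frac{\bw\times\bb}{w^2},
\end{equation}
so that $|\fq_b|=|\bb|/w$. Theorem 1 of \cite{GH07} states that, where $w\neq0$ and $\chi_a=|\bchi_a|\neq0$, the frame $(\hw,\hchi_a,\hw\times\hchi_a)$ rotates with the Darboux vector
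\begin{equation}\label{GH}
\bD_a=\bchi_a+\frac{c_b}{\chi_a}\,\hw,\qquad c_b=\hw\cdot(\hchi_a\times\bchi_b).
\end{equation}
We call the first term the \emph{swing} and the second the \emph{twist}, and we call $\int|\bD_a|\,dt$ the \emph{total rotation}. The results are as follows.

\begin{enumerate}
\item In an Euler flow the frame extends analytically through every zero of $\chi_a$, and a generalization of (\ref{GH}) holds at all times. Moreover
\[
\int_0^T|\bD_a|\,dt\le\frac6R\int_0^T\log\frac{e}{R\chi_a}\,dt<\infty ,
\]
where the time scale $R$ depends only on $T$ and a H\"older norm of the vorticity (Theorem~\ref{euler}). The logarithm cannot be replaced by any function of slower growth.

\item In a Navier--Stokes flow the frame extends through the zeros of both $\bom$ and $\chi_a$, with one bound on the total rotation for all particles (Theorem~\ref{ns}). An extension to viscous flow was suggested in the conclusions of \cite{GH07}.

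\item For every flow in the class,
\[
\int_0^T\chi_a\,dt\le\pi+\frac\pi2\Big(T\int_0^T|\fq_b|\,dt\Big)^{1/2},
\]
and both constants are best possible (Theorem~\ref{swing}).

\item An Euler flow does not blow up at $T_*$ if the eigenvalues of $(T_*-t)^2{\sf P}$ stay in a compact subset of $(-2,7)$ (Theorem~\ref{typeI}). The interval given by \cite{CC1} is $(-1,1)$.
\end{enumerate}

Several ingredients are known. Euler particle paths are analytic in time even when the velocity is not smooth in space; see Serfati \cite{Se95}, Shnirelman \cite{Sh12}, Zheligovsky and Frisch \cite{ZF14}, and Constantin, Vicol and Wu \cite{CVW}. Measuring rotation by counting intersections with random planes is a method used by Khovanskii and Yakovenko \cite{KY96}; see also \cite{NY23}. Theorem~\ref{swing} extends to vectors the classical Lyapunov inequality for scalar equations, which is surveyed in \cite{CV11}. To our knowledge the four results above are new.

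The paper is arranged as follows. \S\ref{prelim} contains two lemmas on moving frames, and \S\ref{main} proves the three theorems on rotation. \S\ref{examples} gives three examples, which show that the bounds are sharp and that the first result is false for ideal MHD. \S\ref{hessian} treats the pressure Hessian near a singular time.

\section{\large Quaternion frames and spherical curves}\label{prelim}

Differentiating the definitions of $\alpha_a$ and $\bchi_a$ gives the components of the Riccati relation $\dot\fq_a+\fq_a\circledast\fq_a=\fq_b$ of \cite{GH07},
\begin{equation}\label{ric}
\dot\alpha_a=\chi_a^2-\alpha_a^2+\alpha_b,\qquad \dot{\bchi}_a=-2\alpha_a\bchi_a+\bchi_b .
\end{equation}
The unit vectors $\hw$ and $\hchi_a$ move with speeds $\chi_a$ and $|c_b|/\chi_a$. Therefore
\begin{equation}\label{split}
|\bD_a|\le\Big|\frac{D\hw}{Dt}\Big|+\Big|\frac{D\hchi_a}{Dt}\Big|,
\end{equation}
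and each term on the right is at most $|\bD_a|$. Estimating the total rotation thus amounts to estimating the lengths of two curves on the unit sphere. The second curve is the direction of
\begin{equation}
\bv L=\bw\times\dot{\bw}=w^2\bchi_a .
\end{equation}

\begin{lemma}\label{frame}
Let $\bw(t)$ be real-analytic and not identically zero on a compact interval. Then there is an analytic ortho-normal frame $(\be_1,\be_2,\be_1\times\be_2)$ on the whole interval with $\be_1=\pm\hw$ where $w\ne0$, and $\be_2=\pm\hchi_a$ where $\bv L\neq0$. The vector $\bchi_a$ extends analytically to the whole interval. If $\bchi_a\equiv0$ the frame can be taken to be constant. Otherwise its Darboux vector is analytic, and at each time it equals
\begin{equation}\label{darboux}
\bD_a=\bchi_a+\frac{\be_1\cdot\big(\bchi_a^{(j)}\times\bchi_a^{(j+1)}\big)}{(j+1)\,|\bchi_a^{(j)}|^2}\;\be_1 ,
\end{equation}
where $\bchi_a^{(j)}$, $j\ge0$, is the first time derivative of $\bchi_a$ that is non-zero at that time.
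\end{lemma}

\rmk By (\ref{ric}), the case $j=0$ of (\ref{darboux}) is (\ref{GH}). Changes of sign of the axes have no effect on the Darboux vector.

\pf A non-zero analytic vector function on a compact interval is the product of a real polynomial and an analytic vector function without zeros. Normalizing the second factor of $\bw$ gives $\be_1$, and $\bchi_a=\be_1\times\dot{\be}_1$ is then analytic. If it vanishes identically, $\be_1$ is constant. If not, the same factorization of $\bchi_a$ gives $\be_2$, which is orthogonal to $\be_1$ by continuity.

The part of the Darboux vector normal to $\be_1$ is $\be_1\times\dot{\be}_1$, and its component along $\be_1$ is $\be_1\cdot(\be_2\times\dot{\be}_2)$. Near a time $t_0$ write $\bchi_a=(t-t_0)^j\bv g$ with $\bv g(t_0)\ne0$. Then $\be_2=\pm\bv g/|\bv g|$, and the component is $\be_1\cdot(\bv g\times\dot{\bv g})/|\bv g|^2$. At $t_0$ we have $\bv g=\bchi_a^{(j)}/j!$ and $\dot{\bv g}=\bchi_a^{(j+1)}/(j+1)!$, which gives (\ref{darboux}).\done

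For a non-zero analytic $\bv f$ on a compact interval $I$, let $\Lambda(\bv f;I)$ be the length of the curve $\hat{\bv f}=\bv f/|\bv f|$, taken over the complement of the finitely many zeros of $\bv f$. Crofton's formula \cite{KY96,NY23} reads
\begin{equation}\label{crofton}
\Lambda(\bv f;I)=\pi\int_{S^2}\#\{t\in I:\ \bv n\cdot\bv f(t)=0,\ \bv f(t)\ne0\}\,d\bv n ,
\end{equation}
where $d\bv n$ is the uniform probability measure on the sphere.

\begin{lemma}\label{jensen}
Let $\bv f$ be a $\mathbb C^3$-valued function that is holomorphic near the disc $|t-t_0|\le2R$ and real for real $t$. If $|\bv f|\le K$ on the disc and $\bv f(t_0)\neq0$, then
\[
\Lambda\big(\bv f;[t_0-R,t_0+R]\big)\le\frac{\pi}{\log2}\,\log\frac{eK}{|\bv f(t_0)|}.
\]
\end{lemma}

\pf By Jensen's formula, $\bv n\cdot\bv f$ has at most $(\log2)^{-1}\log(K/|\bv n\cdot\bv f(t_0)|)$ zeros in $|t-t_0|\le R$. The quantity $|\bv n\cdot\hat{\bv f}(t_0)|$ is uniformly distributed on $[0,1]$, so its logarithm has mean $-1$. The result follows from (\ref{crofton}).\done

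\section{\large Lagrangian evolution and the total rotation of the frame}\label{main}

\subsection{The Euler equations}

Let $\bu$ be a classical solution of the incompressible Euler equations on $\mathbb T^3\times[0,T]$, and suppose that for some $0<\gamma<1$
\begin{equation}
M=\sup_{0\le t\le T}\|\bom(t)\|_{C^\gamma}<\infty .
\end{equation}

\begin{theorem}\label{euler}
There is a constant $\varepsilon_\gamma>0$, depending only on $\gamma$, with the following property. Put $R=\min(T,\varepsilon_\gamma/M)$, and let $\bw\neq0$ be the vorticity or any other frozen-in vector on any particle path. Then either $\chi_a\equiv0$ and the frame is constant, or $\chi_a$ has finitely many zeros in $[0,T]$ and the frame extends analytically through them with Darboux vector (\ref{darboux}). In the second case, for every $t_0\in[0,T]$,
\begin{equation}\label{local}
\int_{[0,T]\cap[t_0-R,\,t_0+R]}|\bD_a|\,dt\le6\log\frac{e}{R\,\chi_a(t_0)},
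\end{equation}
and
\begin{equation}\label{global}
\int_0^T|\bD_a|\,dt\le\frac6R\int_0^T\log\frac{e}{R\,\chi_a(t)}\,dt<\infty .
\end{equation}
\end{theorem}

\rmk Estimating (\ref{GH}) directly gives only $|\bD_a|\le\chi_a+|{\sf P}\hw|/\chi_a$, and $1/\chi_a$ is not integrable across a zero. The right side of (\ref{local}) needs the value of $\chi_a$ at a single instant, however small $\chi_a$ becomes elsewhere in the interval. In particular, a particle that turns through an angle $\Theta$ in this interval has $\chi_a\le R^{-1}e^{1-\Theta/6}$ throughout $[0,T]\cap\{t_0\}$ and, by (\ref{local}), at every other instant whose window contains that rotation. Rapid spinning therefore requires exponentially close alignment.

\medskip
The proof uses time-analyticity in the following form, which is essentially that of \cite{ZF14}. A short proof is included to display the dependence on $M$. Label the particles by their positions $\bv X$ at time $t_0$, and write the deformation gradient as $\partial\bv x/\partial\bv X={\sf I}+{\sf G}(\bv X,t)$.

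\begin{lemma}\label{analytic}
For a suitable $\varepsilon_\gamma>0$ and every $\bv X$, the matrix ${\sf G}(\bv X,t)$ extends holomorphically to the disc $|t-t_0|<4\varepsilon_\gamma/M$. The extension is real for real $t$ and has operator norm at most $1$.
\end{lemma}

\pf Let $\bv V=\partial_t\bv x(\bv X,t)$, so that $\dot{\sf G}=\nabla\bv V$, with all gradients taken in $\bv X$. Let $\bv G_k$ be the $k$th row of ${\sf G}$. Cauchy's invariants $\sum_k\nabla V_k\times\nabla x_k=\bom(t_0)$ and the condition $\det({\sf I}+{\sf G})=1$ give
\[
\operatorname{curl}\bv V=\bom(t_0)-\sum_k\nabla V_k\times\bv G_k,\qquad
\operatorname{div}\bv V=\operatorname{tr}\big[\big({\sf I}-({\sf I}+{\sf G})^{-1}\big)\nabla\bv V\big].
\]
By the Schauder estimates, the operator $\mathcal K(\bv f,g)=\nabla\Delta^{-1}(\nabla g-\operatorname{curl}\bv f)$ is bounded on $C^\gamma(\mathbb T^3)$. Since $\nabla\bv V=\mathcal K(\operatorname{curl}\bv V,\operatorname{div}\bv V)$, we have
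\[
\dot{\sf G}=\mathcal K(\bom(t_0),0)+\mathcal B({\sf G})\dot{\sf G}.
\]
Here $\mathcal B({\sf G})$ is a bounded linear operator on the complex Banach algebra of $C^\gamma$ matrices. It depends holomorphically on small ${\sf G}$, and $\mathcal B(0)=0$. Choose $\delta=\delta(\gamma)$ so that $\|{\sf G}\|_{C^\gamma}<\delta$ implies $\|\mathcal B({\sf G})\|\le\frac12$ and $|{\sf G}|\le1$ pointwise. On this ball ${\sf G}$ solves
\[
\dot{\sf G}=(1-\mathcal B({\sf G}))^{-1}\mathcal K(\bom(t_0),0),\qquad{\sf G}(t_0)=0 .
\]
The right side is holomorphic and bounded by $2\|\mathcal K\|M$. By Cauchy's estimate it is Lipschitz, with constant $C_\gamma M$, on the ball of radius $\delta/2$. Picard iteration in complex time gives a holomorphic solution in that smaller ball for $|t-t_0|<4\varepsilon_\gamma/M$. It is real for real $t$, and by uniqueness it agrees with the physical ${\sf G}$.\done

\noindent\textbf{Proof of Theorem \ref{euler}\,:} Fix $t_0$ and put $\bw_0=\bw(t_0)$. A frozen-in vector is given by $\bw(t)=({\sf I}+{\sf G})\bw_0$. It is therefore analytic on $[0,T]$, and Lemma~\ref{frame} gives the frame.

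By Lemma~\ref{analytic}, $|\bw-\bw_0|\le w_0$ for $|t-t_0|<4R$. On the disc $|t-t_0|\le2R$, Cauchy's estimate then gives
\[
|\bw|\le2w_0,\qquad|\dot{\bw}|\le\frac{w_0}{2R},\qquad|\bv L|\le\frac{w_0^2}{R}.
\]
The middle bound shows that $\chi_a(t_0)\le1/(2R)$. As $t_0$ is arbitrary, $\hw$ travels a distance at most $1$ during the interval in (\ref{local}). Next, $|\bv L(t_0)|=w_0^2\chi_a(t_0)$, so Lemma~\ref{jensen} applied to $\bv L$ bounds the distance travelled by $\hchi_a$ by
\[
\frac{\pi}{\log2}\,\log\frac{e}{R\chi_a(t_0)} .
\]
The last logarithm exceeds $1$, and $1+\pi/\log2<6$. Hence (\ref{split}) gives (\ref{local}).

Now integrate (\ref{local}) over $t_0\in[0,T]$. For each $t\in[0,T]$, the set of $t_0\in[0,T]$ with $|t-t_0|\le R$ has measure at least $R$, and this gives (\ref{global}). The integral on its right side is finite because the zeros of $\chi_a$ have finite order.\done

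\subsection{The Navier--Stokes equations}

With viscosity $\nu>0$, take $\bw=\bom$ and $\ba=\bom\cdot\nabla\bu+\nu\Delta\bom$. The vorticity is no longer frozen in, and it may pass through zero on a particle path.

\begin{theorem}\label{ns}
Let $\bu$ be a smooth solution of the unforced Navier--Stokes equations on $\mathbb T^3\times(0,T_*)$, and let $I\subset(0,T_*)$ be a compact interval. Every particle whose vorticity is not identically zero carries an analytic frame on $I$, as described in Lemma~\ref{frame}. There is a constant $C=C(\bu,I)$ such that, for all these particles,
\[
\int_I|\bD_a|\,dt\le C .
\]
\end{theorem}

\pf We use two published results. The first is that $\bu$ is jointly real-analytic in $(\bv x,t)$ for $0<t<T_*$ \cite{FT89}. The second is Gabrielov's finiteness theorem: the fibres of an analytic map, restricted to a compact semi-analytic set, have a bounded number of connected components \cite[Theorem~3.14]{BM88}.

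By the first result the flow map is analytic, and so $\bom$ and $\bv L$ are analytic functions of the label $\bv X$ and of $t$. Lemma~\ref{frame} gives the frame. Let $\bv f$ be either $\bom$ or $\bv L$, and apply the second result to the projection of
\[
\{(\bv X,\bv n,t)\in\mathbb T^3\times S^2\times I:\ \bv n\cdot\bv f(\bv X,t)=0\}
\]
onto $(\bv X,\bv n)$. Each fibre has at most $N$ components, where $N$ is independent of $\bv X$ and $\bv n$. If $\bv f(\bv X,\cdot)\not\equiv0$, the fibre is finite for almost every $\bv n$, and it then has at most $N$ points. By (\ref{crofton}), $\Lambda(\bv f(\bv X,\cdot);I)\le\pi N$. The bound now follows from (\ref{split}) when $\bv L(\bv X,\cdot)\not\equiv0$, and otherwise the frame is constant.\done

\subsection{The swing of the frame in a general flow}

No equation of motion is assumed in this subsection. Every frame containing $\hw$ has angular speed at least $\chi_a$. Equality holds for Bishop's frame \cite{Bi75}, whose axes solve $\dot{\be}=\bchi_a\times\be$. Thus $\int\chi_a\,dt$ is the least total rotation of any frame containing $\hw$. In an Euler flow $\chi_a$ is a component of the strain, but the next result bounds its integral by the pressure Hessian on the path alone.

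\begin{theorem}\label{swing}
Let $\bw\in C^2([0,T];\mathbb R^3)$ have no zeros. Then
\begin{equation}\label{lyap}
\int_0^T\chi_a\,dt\le\pi+\frac\pi2\Big(T\int_0^T|\fq_b|\,dt\Big)^{1/2}.
\end{equation}
Neither constant can be reduced, even if the other is increased. More generally, for every positive $\rho\in C^2([0,T])$,
\begin{equation}\label{weighted}
\int_0^T\chi_a\,dt\le\pi+\frac\pi2\Big(\int_0^T\frac{dt}{\rho^2}\ \int_0^T\rho^2\,\Big|\fq_b-\frac{\ddot\rho}{\rho}\Big|\,dt\Big)^{1/2}.
\end{equation}
\end{theorem}

\rmk Lyapunov's inequality implies that if a non-zero real solution of $\ddot f=vf$ has $N+1$ zeros in $[0,T]$, then $T\int|v|\,dt\ge4N^2$. This is the limit of (\ref{lyap}) for a vector confined to the neighbourhood of a line; see \S\ref{examples}(iii). The theorem says that freedom to move in three dimensions produces no extra rotation.

\medskip
The proof compares (\ref{ric}) with the complex Riccati equation $\dot z=-z^2$. Its flow $z_s=z/(1+sz)$ preserves the closed upper half-plane $\mathbb H$. Put $\kappa=4/\pi$.

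\begin{lemma}\label{calib}
There is a function $\Psi:\mathbb H\to[-2,2]$ with Lipschitz constant $1$ such that, for $z\in\mathbb H$ and $s\ge0$ in the interval of existence of the flow,
\begin{equation}\label{sub}
\Psi(z_s)-\Psi(z)\ge\kappa\int_0^s\im z_{s'}\,ds'-s .
\end{equation}
\end{lemma}

\pf The integral in (\ref{sub}) equals $\arg(1+sz)$. The formula
\begin{equation}\label{zs}
z_s=\frac{z+s|z|^2}{|1+sz|^2}
\end{equation}
shows that the flow preserves the closed first quadrant $Q$. On $Q$ define
\[
J(z,s)=\re z_s+s-\kappa\arg(1+sz),\qquad\Psi(z)=\inf_{s\ge0}J(z,s).
\]
We have $J(z,s)\ge s-2$ and $J(z,1)\le2$. Hence $|\Psi|\le2$, the infimum is attained in $0\le s\le4$, and $\Psi$ is locally Lipschitz. The identity
\[
J(z,s+s')=J(z_s,s')+s-\kappa\arg(1+sz),
\]
minimized over $s'\ge0$, gives (\ref{sub}) on $Q$.

Next we show that $\Psi$ vanishes on the imaginary axis. For $y>0$, write $sy=\tan\phi$ with $0\le\phi<\pi/2$. Then
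\[
J(iy,s)=y\sin\phi\cos\phi+y^{-1}\tan\phi-\kappa\phi\ \ge\ 2\sin\phi-\kappa\phi\ \ge\ 0,
\]
and $J(iy,0)=0$. Also $\Psi(0)=0$.

To find the Lipschitz constant, let $z$ be an interior point of $Q$ at which $\Psi$ is differentiable, and let $s$ be a minimizer. The function $J(\cdot,s)-\Psi$ has a minimum at $z$, so $\nabla\Psi(z)=\nabla_zJ(z,s)$. If $s=0$, this gradient has length $1$. If $s>0$, write $z_s=x+iy$. The condition $\partial_sJ=0$ is
\begin{equation}\label{crit}
x^2=1-\kappa y+y^2\ge1-\kappa^2/4 .
\end{equation}
Put $m=(1+sz)^{-1}=1-sz_s$ and $d=1-|m|^2\in[0,1]$. By (\ref{zs}), $x\ge s|z_s|^2$, and so
\[
d=2sx-s^2|z_s|^2\ge sx .
\]
Since $\kappa^2<2$, (\ref{crit}) gives $\kappa^2\le4x^2$, and hence $\kappa^2s^2\le4d^2$. Now $J-s$ is the real part of the holomorphic function $z_s+i\kappa\log(1+sz)$, whose derivative is $m(m+i\kappa s)$. Using $\im m\le0$, we obtain
\[
|\nabla_zJ|^2\le|m|^2\big(|m|^2+\kappa^2s^2\big)\le(1-d)^2+4d^2(1-d)\le(1-d)^2+d\le1 .
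\]
Thus $\Psi$ has Lipschitz constant $1$ on the convex set $Q$.

Extend $\Psi$ to $\mathbb H$ by $\Psi(-\bar z)=-\Psi(z)$. Because $\Psi$ vanishes on the imaginary axis, the Lipschitz constant is unchanged. The reflection $z\mapsto-\bar z$ reverses the flow and preserves $\im z$, so (\ref{sub}) also holds on arcs in the second quadrant. By (\ref{zs}) an orbit crosses the imaginary axis at most once. Adding the inequalities for the two pieces gives (\ref{sub}) in general.\done

\noindent\textbf{Proof of Theorem \ref{swing}\,:} The curve $z(t)=\alpha_a+i\chi_a$ is Lipschitz and lies in $\mathbb H$. Where $\chi_a>0$, (\ref{ric}) gives $\dot z+z^2=\alpha_b+i\,\hchi_a\cdot\bchi_b$. At an interior zero of $\chi_a$ where $z$ is differentiable we have $\dot\chi_a=0$, and so $\dot z+z^2=\alpha_b$. Hence $|\dot z+z^2|\le|\fq_b|$ almost everywhere. For almost every $t$, therefore,
\[
|z(t+h)-z(t)_h|\le h|\fq_b|+o(h)\qquad\text{as }h\downarrow0 .
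\]
Lemma~\ref{calib} now gives
\[
\frac{d}{dt}\Psi(z(t))\ge\kappa\chi_a-1-|\fq_b|\qquad\text{almost everywhere}.
\]
Integrating, $\kappa\int\chi_a\,dt\le4+T+\int|\fq_b|\,dt$. When time is rescaled by a factor $\mu>0$ this becomes
\[
\int_0^T\chi_a\,dt\le\pi+\frac\pi4\Big(\mu T+\frac1\mu\int_0^T|\fq_b|\,dt\Big),
\]
and taking the infimum over $\mu$ gives (\ref{lyap}).

For (\ref{weighted}), apply (\ref{lyap}) to $\bv W=\bw/\rho$ as a function of the time $\tau=\int\rho^{-2}dt$. This vector has the same direction as $\bw$, and $\bv W_{\tau\tau}=\rho^2(\rho\bb-\ddot\rho\,\bw)$, so $|\bv W_{\tau\tau}|/|\bv W|=\rho^4|\fq_b-\ddot\rho/\rho|$. Sharpness is proved in \S\ref{examples}(iii).\done

\section{\large Three examples}\label{examples}

\noindent\textbf{(i) Infinite twist in ideal MHD.} Let $\bv\beta$ be a smooth periodic function with values orthogonal to $\bv k=(0,0,1)$. The Alfv\'en wave
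\[
\bu=\bv\beta(x_3+t),\qquad\bv B=\bv k+\bv\beta(x_3+t),
\]
with constant total pressure, solves the equations of ideal incompressible MHD. The field $\bv B$ is frozen in, and a particle in the plane $x_3=0$ carries $\bw=\bv k+\bv\beta(t)$. Choose $\bv\beta(0)=0$ and
\[
\bv\beta'(t)=e^{-1/t}\big(\cos t^{-1},\,\sin t^{-1},\,0\big),\qquad0<t\le1 .
\]
Then $\hchi_a=(-\sin t^{-1},\cos t^{-1},0)+o(1)$ as $t\downarrow0$. The frame has no limit at $t=0$, and $\int_0^1|\bD_a|\,dt=\infty$. So Theorem~\ref{euler} does not follow from smoothness and the frozen-in property, which are all that (\ref{GH}) requires.

\bigskip\noindent\textbf{(ii) Optimality of the logarithm for the Euler equations.} We construct smooth Euler flows on $\mathbb T^3\times[0,1]$, indexed by large integers $n$ and with $M$ bounded independently of $n$. In each there is a particle whose vorticity satisfies
\begin{equation}\label{claim}
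\log\frac1{\chi_a(t)}=3n+O(\log n)\quad(0\le t\le1),\qquad\int_0^t|\bD_a|\,dt'\ge nt-O(1).
\end{equation}
Thus (\ref{local}) and (\ref{global}) are attained up to a constant factor, and no bound in terms of $M$ and $T$ alone is possible. The idea is to let the particle drift past a thin periodic row of weak vortices, whose strain field is exponentially small but rotates rapidly. Below, $C$ denotes constants independent of $n$.

Work first on $[-\pi,\pi)^2$ with coordinates $(x,y)$, and put $\nabla^\perp=(-\partial_y,\partial_x)$. Choose a smooth periodic $U$ with $U(y)=y$ for $|y|\le3$. Choose a smooth cut-off $h(y)$, supported in $|y|<3$ and equal to $1$ for $|y|\le2$. Take $0\le g\in C_c^\infty(-1,1)$ with unit integral, put $g_n(y)=n^2g(n^2y)$, and define
\[
\phi(x,y,t)=\re\int e^{in(x-y't)}\,e^{-n|y-y'|}\,g_n(y')\,dy' .
\]
Each derivative of $\phi$ of fixed order is $O(n^C)$, and is $O(n^Ce^{-2n})$ for $|y|\ge2$. Also
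\[
\Delta\phi=-2n\,g_n(y)\cos n(x-yt),\qquad\text{so that}\qquad(\partial_t+y\partial_x)\Delta\phi=0 .
\]
For $y\ge\frac12$,
\begin{equation}\label{far}
\phi=e^{-ny}\re\big(A(t)e^{inx}\big),\qquad A(t)=\int e^{(1-it)ny'}g_n(y')\,dy'=1+O(1/n).
\end{equation}

Let $\epsilon=e^{-2n}$ and $\tilde{\bv v}=(U,0)+\epsilon\nabla^\perp(h\phi)$, with scalar vorticity $\tilde\zeta$. Since $hU''=0$, the residual in the planar vorticity equation is
\[
r=\partial_t\tilde\zeta+\tilde{\bv v}\cdot\nabla\tilde\zeta
=\epsilon(\partial_t+y\partial_x)(2h'\phi_y+h''\phi)+\epsilon^2\nabla^\perp(h\phi)\cdot\nabla\Delta(h\phi).
\]
Hence $\|r\|_{H^3}=O(n^Ce^{-4n})$. Let $\bv v$ be the exact planar Euler flow with the same initial data as $\tilde{\bv v}$, and let $\zeta$ be its vorticity. The difference $\eta=\zeta-\tilde\zeta$ obeys
\[
\partial_t\eta+\bv v\cdot\nabla\eta+(\bv v-\tilde{\bv v})\cdot\nabla\tilde\zeta=-r,\qquad\eta|_{t=0}=0 .
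\]
The field $\bv v-\tilde{\bv v}$ has zero mean, so its $H^4$ norm is at most $C\|\eta\|_{H^3}$. Moreover $\tilde{\bv v}$ is bounded in $H^5$ uniformly in $n$. The usual energy estimate therefore gives
\[
\frac{d}{dt}\|\eta\|_{H^3}\le C\big(1+\|\eta\|_{H^3}\big)\|\eta\|_{H^3}+\|r\|_{H^3}.
\]
By Gronwall's inequality and the Sobolev embedding, for $0\le t\le1$,
\begin{equation}\label{close}
\|\bv v-\tilde{\bv v}\|_{C^2}=O(n^Ce^{-4n}).
\end{equation}

Let $\vartheta$ be the scalar transported by $\bv v$ from the initial value $U(y)$. Then $\bu=(\bv v,\vartheta)$ is a three-dimensional Euler flow, independent of the third coordinate. Its vorticity is $\bom=(\bv\ell,\zeta)$, where $\bv\ell=(\vartheta_y,-\vartheta_x)$. Since $\bv v$ is uniformly bounded in $C^2$, so is $\vartheta$, and hence $M\le C$.

Follow the particle that starts at $(x,y)=(0,1)$. Its position is $(t,1)+O(n^Ce^{-2n})$, and on its path
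\[
\zeta\equiv-1,\qquad\dot{\bv\ell}=\ell_1\partial_x\bv v+\ell_2\partial_y\bv v,\qquad\bv\ell(0)=(1,0).
\]
Put $\sigma=n^2e^{-3n}$. By (\ref{far}) and (\ref{close}), on this path
\[
\partial_x\bv v=-\sigma(\sin nt,\cos nt)+O(\sigma/n),\qquad\partial_y\bv v=(1,0)+O(\sigma).
\]
Gronwall's inequality gives $\bv\ell=(1,0)+O(\sigma)$. It follows that $\dot\ell_2=-\sigma\cos nt+O(\sigma/n)$, whence $\ell_2=O(\sigma/n)$. Thus $\dot{\bv\ell}=-\sigma(\sin nt,\cos nt)+O(\sigma/n)$, and
\[
\bv L=\bom\times\dot{\bom}=\sigma(-\cos nt,\ \sin nt,\ -\cos nt)+O(\sigma/n).
\]
Since $|\bom|^2=2+O(\sigma)$, the swing rate is comparable to $\sigma$ at all times. At successive multiples of $\pi/n$, the vector $\hchi_a$ lies within $O(1/n)$ of $-(1,0,1)/\sqrt2$ and $(1,0,1)/\sqrt2$ alternately. This proves (\ref{claim}).

\bigskip\noindent\textbf{(iii) Optimality of the swing inequality.} Take the triangular wave with slopes $\pm1$ and zeros at the even integers. Round each corner over an interval of small length $\delta$, keeping the slope monotone there, and call the result $f$. Then $v=\ddot f/f$ is smooth, and each corner contributes $2+O(\delta)$ to $\int|v|\,dt$. Let $g$ solve $\ddot g=vg$ with $f\dot g-\dot fg=1$. For an integer $N\ge0$, put
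\[
\bw=(f,\epsilon g,0),\qquad-\delta\le t\le2N+\delta .
\]
Then $|\fq_b|=|v|$, and the polar angle of $\bw$ is increasing. The vector crosses the second axis $N+1$ times, and as $\epsilon\downarrow0$ its directions at the two ends approach the first axis. The total swing therefore tends to $(N+1)\pi$. As $\delta\to0$, the right side of (\ref{lyap}) tends to $\pi+\frac\pi2(2N\cdot2N)^{1/2}=(N+1)\pi$. The case $N=0$ shows that $\pi$ cannot be reduced, and the limit $N\to\infty$ shows that $\pi/2$ cannot be reduced.

These curves occur as vorticities of exact Euler flows of infinite energy, of the linear type used in \cite{CrCr}. Given any smooth $\bom(t)\ne0$, choose a smooth, symmetric, trace-free ${\sf S}(t)$ with ${\sf S}\bom=\dot{\bom}$, and put
\begin{equation}\label{linear}
\bu={\sf A}\bv x={\sf S}\bv x+\tfrac12\bom\times\bv x .
\end{equation}
The relation ${\sf S}\bom=\dot{\bom}$ makes $\dot{\sf A}+{\sf A}^2$ symmetric. So $\bu$ solves the Euler equations, with ${\sf P}=-\dot{\sf A}-{\sf A}^2$.

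\section{\large Type I conditions on the pressure Hessian}\label{hessian}

The quaternion $\fq_b$ controls the stretching of the vorticity as well as its swing. Consider a solution $\bu\in C([0,T_*);H^3)$ of the Euler equations on $\mathbb R^3$ or $\mathbb T^3$, and take $\bw=\bom$. Singularities from smooth data have recently been reported \cite{Zh26,ABC26}, which gives added interest to the question of how large ${\sf P}$ must become. Chae and Constantin \cite{CC1} excluded blow-up at $T_*$ under the condition
\[
\limsup_{t\to T_*}\,(T_*-t)^2\|{\sf P}\|_{L^\infty}<1 .
\]
In \cite{CC2} they replaced ${\sf P}$ by the negative part of $\hat{\ba}\cdot{\sf P}\hom$, where $\hat{\ba}=\ba/|\ba|$, again with the constant $1$. The following result improves both of these conditions.

\begin{theorem}\label{typeI}
Let $0<\theta<1$, $K\ge1$ and $0\le t_1<T_*$. Suppose that on each particle path with $\bom\neq0$, one of the following conditions holds throughout $t_1<t<T_*$:
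\begin{itemize}
\item[(a)] $-(T_*-t)^2\,\hat{\ba}\cdot{\sf P}\hom\le\theta(1+\theta)$ whenever $\ba\ne0$;
\item[(b)] $\big|(T_*-t)^2\,{\sf P}\hom-(k^2+\tfrac14)\hom\big|\le3\theta k$, for a constant $k\in[K^{-1},K]$ that may depend on the particle.
\end{itemize}
Then $\|\bom(t)\|_{L^\infty}\le C(T_*-t)^{-\theta}$, and the solution continues beyond $T_*$.
\end{theorem}

\rmk Condition (a) raises the constant in the two criteria just quoted from $1$ to $2$. Condition (b) with $k=\frac32$ holds for some $\theta<1$ if the eigenvalues of $(T_*-t)^2{\sf P}$ stay in a compact subset of $(-2,7)$. Larger values of $k$ allow $(T_*-t)^2|{\sf P}\hom|$ to be as large as one pleases on a path.

\pf Recall that $\dot{\bom}=\ba$ and $\dot{\ba}=-{\sf P}\bom$, and that $\bom$ and $\ba$ are bounded in space at time $t_1$.

In case (a), put $E=(1+\theta)|\bom|+(T_*-t)|\ba|$. This function is locally Lipschitz in $t$, and almost everywhere
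\[
\dot E\le(1+\theta)|\ba|-|\ba|+\frac{\theta(1+\theta)}{T_*-t}\,|\bom|=\frac{\theta E}{T_*-t}.
\]
Hence $E\le C(T_*-t)^{-\theta}$.

In case (b), put $s=-\log(T_*-t)$ and $\bom=(T_*-t)^{1/2}\bv y(s)$. Then
\[
\bv y''+k^2\bv y=-\big[(T_*-t)^2{\sf P}-(k^2+\tfrac14){\sf I}\big]\bv y .
\]
The function $E=|\bv y'|^2+k^2|\bv y|^2$ therefore satisfies $E'\le6\theta k|\bv y||\bv y'|\le3\theta E$. It follows that $|\bom|\le C(T_*-t)^{(1-3\theta)/2}$, and $(3\theta-1)/2<\theta$.

In both cases $C$ is independent of the particle. Thus $\int_0^{T_*}\|\bom\|_{L^\infty}\,dt<\infty$, and the Beale--Kato--Majda theorem \cite{BKM} completes the proof.\done

The restriction $\theta<1$ is sharp among the linear flows (\ref{linear}). Take
\[
\bom=(T_*-t)^{-1}(\cos\lambda s,\ \sin\lambda s,\ 0),\qquad s=-\log(T_*-t),
\]
for which the Beale--Kato--Majda integral diverges. When $\lambda=0$, equality holds in (a) with $\theta=1$. For any real $\lambda$, equality holds in (b) with $\theta=1$ and $k^2=\lambda^2+\frac94$, because $|(\frac32+i\lambda)^2+k^2|=3k$.

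Above the threshold the swing can still be bounded. If $(T_*-t)^2|{\sf P}\hom|\le K$ on a path, for any constant $K$, then (\ref{weighted}) with $\rho=(T_*-t)^{1/2}$ gives
\begin{equation}
\int_0^t\chi_a\,dt'\le\pi+\frac\pi2\Big(K+\frac14\Big)^{1/2}\log\frac{T_*}{T_*-t},
\end{equation}
however fast the strain and the vorticity grow.

\section{\large Conclusions}

The two parts of the Darboux vector (\ref{GH}) behave differently. The swing obeys the sharp inequality (\ref{lyap}) in every flow of the class. The twist depends on the equation of motion. Its integral can be infinite on a single path in ideal MHD. For the Euler equations it is finite on every path, with an optimal logarithmic bound, and for the Navier--Stokes equations it is bounded uniformly over the paths. In the last two cases a particle's frame can be followed through every alignment, provided the axes are allowed to change sign, and (\ref{darboux}) gives its angular velocity at all times.

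Some questions remain open. The constant in Theorem~\ref{ns} is not explicit. Neither that theorem nor Theorem~\ref{euler} controls the twist up to a singular time. Finally, the Euler flows that show Theorems~\ref{swing} and \ref{typeI} to be sharp have infinite energy, and we do not know whether finite energy improves the constants.

\end{document}
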